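\documentclass[11pt,letterpaper]{amsart}
\usepackage[textwidth=420pt,hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\CoLie}{\mathrm{CoLie}}
\newcommand{\QLi}{\mathrm{QLi}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hy}{\hat{y}}
\newcommand{\Z}{\mathbb{Z}}

\title{Cluster Polylogarithms on Marked Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify cluster polylogarithms of every weight for the cluster algebra of an arbitrary surface with marked points on the boundary. They have an explicit basis of quadrangular polylogarithms of embedded polygons, and all relations come from single polygons. The case of a disc is a theorem of Matveiakin and Rudenko. We also show that quadrangular polylogarithms do not suffice for all cluster algebras: a closed surface of positive genus with three punctures carries an additional function of weight four.
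\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cluster polylogarithms in type $A$}
An iterated integral of logarithmic forms is recorded by its symbol, which is a linear combination of words $[a_1|\dots|a_n]$. Matveiakin and Rudenko \cite{MR} call such an integral a \emph{cluster polylogarithm} if it is homotopy invariant and the letters of each word lie in one cluster of a given cluster algebra. The second condition is a strong form of the cluster adjacency of \cite{DFG}. Modulo products, the symbols of weight $n$ form a vector space $\CL_n$, whose definition is recalled in \S\ref{SecDef}.

The basic examples are Rudenko's quadrangular polylogarithms $\QLi_n$ \cite{Rud}. They depend on an even number of points of the projective line, and for four points they are classical polylogarithms of the cross-ratio. In type $A$ there are no other examples.

\begin{theorem}[{\cite[Theorem 1.1]{MR}}]\label{ThmMR}
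For $n\geq2$, symbols of quadrangular polylogarithms span $\CL_n(\mathfrak M_{0,N+1})$, and this space has dimension $\binom N3+\dots+\binom N{n+1}$.
\end{theorem}

Matveiakin and Rudenko expect this theorem to have wide generalizations, and report experimental evidence in finite type. They also expect that every symbol in $\CL_n$ has a canonical lift to a multiple polylogarithm. Related work includes computations in weight four \cite{GPSV,GM} and applications to cosmology \cite{Fer}, again in finite type. We know of no earlier classification in infinite type.

\subsection{Quadrangular polylogarithms on a surface}
Let $S$ be a compact connected oriented surface with nonempty boundary. Fix finitely many marked points on $\partial S$, at least one on each component, and at least four if $S$ is a disc. The cluster algebra of $S$ has a cluster variable for every arc and a frozen variable for every boundary segment. Its clusters are the triangulations, and its exchange relations are the Ptolemy relations \cite{FST}. A disc gives type $A$, and every other surface gives infinite type.

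A \emph{polygon} in $S$ is a disc with at least three corners whose sides are arcs or boundary segments and whose interior is embedded. Different corners may lie at the same marked point, and sides may be glued to each other. The variables of the sides and diagonals of a polygon $P$ satisfy the Pl\"ucker relations. So, if the number $|P|$ of corners is even and a first corner is chosen, we get a function $\QLi_n(P)$.

Fix a triangulation $\Gamma=(\gamma_1,\dots,\gamma_r)$ with numbered and oriented arcs. Suppose that some $\gamma_i$ meets the interior of a polygon $\Pi$, and take the least such $i$. We call $\Pi$ \emph{exterior} if $\gamma_i$ does not begin inside a corner of $\Pi$. In this case $\gamma_i$ first enters $\Pi$ through a side. Pulling that side back along $\gamma_i$ to its initial point gives a polygon $\Pi^+$ with one more corner, which we list last. Let $\widehat\Pi$ be whichever of $\Pi$ and $\Pi^+$ has an even number of corners.

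\begin{theorem}\label{ThmMain}
For every $S$ as above and every $n\geq2$, the symbols of the functions
\[
\QLi_n(\widehat\Pi),\qquad \Pi\text{ exterior},\quad 3\leq|\Pi|\leq n+1,
\]
form a basis of $\CL_n(S)$. Moreover, the natural map
\[
\varinjlim_{P}\ \CL_n(\mathfrak M_{0,|P|})\longrightarrow \CL_n(S)
\]
is an isomorphism. Here the colimit is taken over polygons in $S$ and their inclusions.
\end{theorem}

For a disc with $N+1$ marked points, let $\Gamma$ consist of the arcs leaving one vertex. The exterior polygons are those which avoid this vertex, and we recover the dimension formula of Theorem \ref{ThmMR}.

On a single polygon, a combination of quadrangular polylogarithms is determined by its symbol \cite[\S3.4]{MR}. Hence every element of $\CL_n(S)$ lifts to a combination of quadrangular polylogarithms, and two such lifts differ by a sum of functional equations on single polygons. This gives the expected canonical lift for these surfaces.

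The proof, given in \S\ref{SecSurface}, takes the case of a disc as an input. The dimension count used for a disc is not available, since $\CL_n(S)$ is infinite-dimensional. Also, two arcs can meet at a marked point in several ways, so a word does not determine a polygon. We remove the letters of a symbol one at a time, in the order given by Hatcher's surgery of arcs \cite{Hat}; compare the dismantlability of arc graphs in \cite{HOP}. To describe the terms containing the largest letter, we contract the corresponding arc to a point. A convexity property of intersection numbers shows that the process terminates.

\subsection{A non-quadrangular function in weight four}
In any skew-symmetric cluster algebra, a subalgebra of type $A_k$ obtained by freezing variables defines a map to $\mathfrak M_{0,k+3}$. We call the pullbacks of symbols of quadrangular polylogarithms under these maps \emph{quadrangular symbols}. The most optimistic extension of Theorems \ref{ThmMR} and \ref{ThmMain} would say that they always span $\CL_n$ for $n\geq 2$. This is false, even for surfaces.

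\begin{theorem}\label{ThmExotic}
Consider the cluster algebra with principal coefficients of a closed oriented surface of genus at least one with three punctures. Its space $\CL_4$ is not spanned by quadrangular symbols.
\end{theorem}

The proof is in \S\ref{SecExotic}. It builds on the observation of Golden, Paulos, Spradlin, and Volovich \cite{GPSV} that the weight four function of type $A_3$ is a sum over the pentagons of an associahedron; see also \cite{GR}. We replace the associahedron by an arbitrary $2$-cycle of squares and pentagons. The choice of surface is suggested by the fact that its cluster complex is homotopy equivalent to a $2$-sphere \cite[Theorem 10.2]{FST}. We do not obtain a classification for punctured surfaces.

\section{Cluster integrable symbols}

\subsection{Definitions}\label{SecDef}
All vector spaces are over $\mathbb Q$. Our cluster algebras are skew-symmetric, of geometric type, and have extended exchange matrices of full rank. This holds for principal coefficients, and for the surfaces of Theorem \ref{ThmMain} by the compatible pairs of \cite{Mul}.

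Cluster variables, including frozen ones, are called \emph{letters}. They are multiplicatively independent. Indeed, each is a Laurent monomial times an $F$-polynomial evaluated at algebraically independent monomials \cite{FZ}, and the $F$-polynomials of non-initial variables are irreducible and pairwise distinct, with constant term one \cite{CKQ}. Let $A$ be the vector space with the letters as a basis. We write monomials additively, as elements of $A$. To a mutation $a\to a'$ with exchange monomials $M_+$ and $M_-$ we attach
\begin{equation}\label{EqW}
\hy=M_+-M_-\in A,\qquad w=\hy\wedge(a+a'-M_-)\in\Lambda^2A .
\end{equation}
In multiplicative notation, $w=\hy\wedge(1+\hy)$. Let $\CL_2$ be the span of all the elements $w$.

A tensor in $A^{\otimes n}$ is \emph{adjacent} if the letters of each of its words lie in a common cluster. It is \emph{integrable} if antisymmetrization in any two consecutive positions produces an element of $\CL_2$ in those positions. Let $H_n$ be the space of adjacent integrable tensors. Let $\CoLie_n(A)$ be the quotient of $A^{\otimes n}$ by shuffle products, and write $\overline G$ for the class of a tensor $G$. Following \cite[\S2.3]{MR}, $\CL_n$ is the image of $H_n$ in $\CoLie_n(A)$.

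\subsection{Derivatives}
The space $\CoLie_n(A)$ is graded by the multiset of letters of a word, so we can speak of the letters which occur in an element $L$. We regard $L$ as a functional on Lie polynomials of degree $n$ in generators $\xi_a$ dual to the letters. Put
\[
L^\natural=\sum_{a_1,\dots,a_n}L\bigl([\dots[[\xi_{a_1},\xi_{a_2}],\xi_{a_3}],\dots,\xi_{a_n}]\bigr)\,[a_1|\dots|a_n]=\sum_e e\otimes G_e(L).
\]
Define $\partial_eL\in\CoLie_{n-1}(A)$ by $\partial_eL(X)=L([\xi_e,X])$. On a word, $\partial_e$ acts as the removal of $e$ on the left minus the removal of $e$ on the right.

\begin{lemma}\label{LemDer}
Let $n\geq2$ and $L\in\CoLie_n(A)$.
\begin{enumerate}
\item A letter $e$ occurs in $L$ if and only if $G_e(L)\neq0$. The class of $G_e(L)$ is $\partial_eL$.
\item We have $L\in\CL_n$ if and only if $L^\natural\in H_n$. In this case $G_e(L)\in H_{n-1}$ and $L^\natural\in\CL_2\otimes A^{\otimes(n-2)}$.
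\end{enumerate}
\end{lemma}
\begin{proof}
By the Jacobi identity, a Lie monomial containing $\xi_e$ is a combination of left-normed brackets starting with $\xi_e$. For $[\xi_e,X]$, the coefficients are those of $X$ as a noncommutative polynomial. This proves (1).

For (2) we may restrict to finitely many letters. If $L\in \CL_n$, then $L$ annihilates the ideal generated by the quadratic Lie polynomials orthogonal to $\CL_2$. Antisymmetrizing a left-normed bracket in two consecutive generators replaces them by their commutator, up to a factor $2$ in the first position. So $L^\natural$ is integrable whenever $L$ annihilates this ideal. Also, $L^\natural$ has the same multidegrees as $L$ and is antisymmetric in the first two positions. Conversely, the class of $L^\natural$ is $nL$ by the Dynkin--Specht--Wever lemma.
\end{proof}

For example, the symbol of $\Li_n(-\hy)$ is, up to sign, $L=[a+a'-M_-|\hy|\dots|\hy]$, and
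\begin{equation}\label{EqClassical}
G_a(L)=\hy^{\otimes(n-1)}.
\end{equation}

\subsection{Symbols of one polygon}
Let $P$ be a finite cyclically ordered set. We write $\CL_n(P)$ for $\CL_n(\mathfrak M_{0,|P|})$. Its letters are the chords $(p,q)$ of $P$, and it vanishes for $n\geq 2$ and $|P|\leq3$. For $V\subseteq P$, the \emph{$V$-component} of a symbol is the sum of the terms whose chords have $V$ as their set of endpoints.

Fix $x\in P$, and order the other points $p_0<p_1<\dots$, starting after $x$. Let $\pr_x$ be the map which retains the words in the letters $u_p=(x,p)$ and discards all others. For $q_0<\dots<q_j$, put
\[
a_n(q_0,\dots,q_j)=\sum_{n_0+\dots+n_j=n-j}u_{q_0}^{n_0}(u_{q_0}-u_{q_1})u_{q_1}^{n_1}\cdots(u_{q_{j-1}}-u_{q_j})u_{q_j}^{n_j},
\]
where the product is concatenation. We use the following precise form of Theorem \ref{ThmMR}.

\begin{theorem}[{\cite[\S\S3.3--3.4]{MR}}]\label{ThmDisc}
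Let $n\geq2$.
\begin{enumerate}
\item The kernel of $\pr_x$ on $\CL_n(P)$ is $\CL_n(P\setminus x)$. The image has as a basis the classes of $a_n(p_0,J)$ for $J\subseteq P\setminus\{x,p_0\}$ with $2\leq|J|\leq n$.
\item Let $P=\Pi\sqcup\{m\}$ with $3\leq|\Pi|\leq n+1$. The quotient of $\CL_n(P)$ by $\sum_{v\in\Pi}\CL_n(P\setminus v)$ has dimension one. It is generated by the symbol of $\QLi_n(\Pi)$ if $|\Pi|$ is even, and of $\QLi_n(P)$ if $|\Pi|$ is odd.
\end{enumerate}
\end{theorem}

Part (2) is \cite[Proposition 3.8]{MR}. For (1), Lemma 3.10 of \cite{MR} and the dimension count after it show that the image contains the listed elements and has dimension equal to their number. They are independent for the following reason. Nondecreasing words with at least two different letters are Lyndon words, hence independent modulo shuffles. For $J=\{z_1<\dots<z_j\}$, the word
\begin{equation}\label{EqWord}
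u_{z_1}\cdots u_{z_{j-1}}u_{z_j}^{\,n-j+1}
\end{equation}
has coefficient $\pm1$ in $a_n(p_0,J)$, and it occurs in $a_n(p_0,J')$ only if $J\subseteq J'$.

Now consider points in the cyclic order $x,m,y,z_1,\dots,z_j$. Put
\[
J=\{z_1,\dots,z_j\},\qquad \Pi_J=\{x,y\}\cup J,\qquad P_J=\{x,m,y\}\cup J .
\]
Replacing $x$ by $y$ and sending the letter $(x,y)$ to zero defines a retraction
\[
c\colon\CL_k(\Pi_J)\longrightarrow\CL_k(\Pi_J\setminus x),
\]
see \cite[\S3.4]{MR}. For $2\leq|J|\leq k$, let $\kappa_J$ be the unique element of $\ker c$ with $\pr_x\kappa_J=a_k(y,J)$. For any $J$, the elements $\kappa_I$ with $I\subseteq J$ and $2\leq |I|\leq k$ form a basis of $\ker c$.

For $1\leq|J|\leq n-1$, choose $f_J\in\CL_n(P_J)$ with $\pr_xf_J=a_n(m,y,J)$. If $|J|=1$, then $f_J$ is a nonzero multiple of the symbol of a classical polylogarithm. By Theorem \ref{ThmDisc}(1), for any $J$ we have
\begin{equation}\label{EqSpan}
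\CL_n(P_J)=\CL_n(P_J\setminus x)+\CL_n(P_J\setminus y)+\langle f_I: I\subseteq J,\ 1\leq|I|\leq n-1\rangle .
\end{equation}

\begin{lemma}\label{LemKappa}
Let $|J|\geq2$.
\begin{enumerate}
\item The components of $\kappa_J$ at $x\cup J$ and at $y\cup J$ are nonzero.
\item We have $\partial_{(x,y)}f_J=-\kappa_J$, where $f_J$ has weight $n$ and $\kappa_J$ has weight $n-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The component at $x\cup J$ contains the word (\ref{EqWord}). The space $\ker c$ is unchanged if we exchange the roles of $x$ and $y$. So, by reflection, some element of $\ker c$ has a nonzero component at $y\cup J$. The elements $\kappa_I$ with $I\subsetneq J$ have no such component. This proves (1).

Put $\kappa=\partial_{(x,y)}f_J\in\CL_{n-1}(P_J)$. Its letters do not cross $(x,y)$, so $\pr_m\kappa$ involves only $(m,y)$ and $(m,x)$. By (\ref{EqWord}), a nonzero element of the image of $\pr_m$ involves at least two letters other than $(m,y)$. Hence $\pr_m\kappa=0$ and $\kappa\in\CL_{n-1}(\Pi_J)$.

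Consider the element $w$ of a quadrilateral with vertex set $\{x,y,z,z'\}$. By (\ref{EqW}), the coefficient of $(x,y)$ in $w$ is
\[
\pm\bigl((x,z)-(y,z)-(x,z')+(y,z')\bigr),
\]
whether $(x,y)$ is a side or a diagonal. This vanishes when $x$ is replaced by $y$. By Lemma \ref{LemDer}(2), so does the first entry of $G_{(x,y)}(f_J)$, and therefore $c(\kappa)=0$.

Finally, no word of $a_n(m,y,J)$ ends with $u_y$, and removing $u_y$ on the left gives $-a_{n-1}(y,J)$. Thus $\pr_x\kappa=-\pr_x\kappa_J$, and (2) follows.
\end{proof}

\section{Cluster polylogarithms on a marked surface}\label{SecSurface}

\subsection{Polygons and surgery}\label{SecPoly}
We will need an auxiliary surface obtained by cutting $S$ and contracting an arc. For this reason, in \S\S\ref{SecPoly}--\ref{SecIndep} we allow $S$ to be disconnected and to have one puncture, possibly on a closed component. In this generality the letters are the ordinary (untagged) arcs and the boundary segments, and $A$ is their formal span. A component which is a digon contributes one boundary letter and nothing else.

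Give each of the other components a hyperbolic metric of finite area with geodesic boundary, in which the marked points are ideal points. Represent all letters by geodesics. The marked points of the universal cover are cyclically ordered, and we use interval notation for this order. A polygon is then a finite set $P$ of at least three such points whose convex hull has interior disjoint from its translates under the deck group. Chords of $P$ project to letters, which we denote by the same symbols. Two facts follow from the definition:
\begin{itemize}
\item a translate of a chord of $P$ never crosses a side of $P$;
\item a diagonal of $P$ is the only chord of $P$ with its projection.
\end{itemize}
Two letters are \emph{compatible} if they do not cross, and $i(d,\gamma)$ denotes the number of crossings. A letter is compatible with a triangle if it is compatible with its three sides.

Let $\cP_n(S)$ be the quotient of $\bigoplus_P\CL_n(P)$ by the identifications given by inclusions and translations of polygons. This is the colimit in Theorem \ref{ThmMain}. Projection of chords defines a map
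\[
\sigma\colon\cP_n(S)\longrightarrow\CoLie_n(A).
\]
For the surfaces of Theorem \ref{ThmMain}, its image lies in $\CL_n(S)$, and for $n=2$ it equals $\CL_2(S)$.

Fix a triangulation $\Gamma=(\gamma_1,\dots,\gamma_r)$ with oriented arcs. Walk along $\gamma_1$, then along $\gamma_2$, and so on. Every arc outside $\Gamma$ is crossed at some moment. Choose a total order on letters such that $d\prec e$ whenever $e$ is crossed before $d$ has been crossed. In particular, the arcs of $\Gamma$ and the boundary segments are the smallest letters. For $N\in\Z_{\geq0}^r$, put
\[
\cS(\Gamma,N)=\{d: i(d,\gamma_j)\leq N_j\text{ for all }j\}.
\]
These sets are finite, and they exhaust the set of letters.

Let $e\notin\Gamma$ be an arc, first crossed by $\gamma_i$. Take a lift $\tilde\gamma$ of $\gamma_i$, and let $m$ be its initial point. Let $(x,y)$ be the first lift of $e$ which crosses $\tilde\gamma$, labeled so that $x,m,y$ are in cyclic order. Put $T(e)=\{x,m,y\}$.

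\begin{lemma}\label{LemSurgery}
The following statements hold.
\begin{enumerate}
\item $T(e)$ is a polygon. Every letter $d\preceq e$ compatible with $e$ is compatible with $T(e)$.
\item Let $J$ be a possibly empty set of points between $y$ and $x$ such that $P_J$ is a polygon. If the chords of $\Pi_J$ lie in $\cS(\Gamma,N)$, then so do those of $P_J$. If moreover $N_j=0$ for $j<i$, then all chords of $P_J$ except $(x,y)$ are smaller than $e$.
\item A polygon with largest chord $e$ is a translate of $\Pi_J$ or of $P_J$, for some $J$ such that $P_J$ is a polygon.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma^0$ be the part of $\tilde\gamma$ from $m$ to $(x,y)$, and consider the tripod $\gamma^0\cup(x,y)$. It is disjoint from its translates, because $e$ and $\gamma_i$ are simple and the crossing is the first one. It is also disjoint from the lifts of any $d\prec e$ compatible with $e$. A connected set disjoint from the tripod has all its ideal points in one of the intervals $[x,m]$, $[m,y]$, $[y,x]$. This proves (1).

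Let $m'$ be the terminal point of $\tilde\gamma$, and let $z\in\Pi_J$. By symmetry, assume that $z\in[y,m']$. A lift of an arc of $\Gamma$ does not cross $\tilde\gamma$. If it crosses the chord $(m,z)$, it therefore has one end strictly between $m$ and $z$, and the other in $(z,m']$. So it also crosses $(x,z)$. Hence $i((m,z),\gamma_j)\leq i((x,z),\gamma_j)$ for all $j$, which is the first claim of (2). The second holds because $\gamma^0$ lies in the convex hull of $P_J$, and no lift of another chord of $P_J$ crosses $\gamma^0$.

Let $P$ have largest chord $e$. By (1), no translate of a side of $P$ enters the interior of $T(e)$. So either a translate of $P$ contains $T(e)$, or no translate overlaps it. In the first case, that translate has no further vertex in $[x,m]\cup[m,y]$, since such a vertex would give a chord crossing $\tilde\gamma$ before $(x,y)$. Thus it equals some $P_J$. In the second case, a translate of $P$ equals some $\Pi_J$, and its union with $T(e)$ is a polygon.
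\end{proof}

The polygons $\Pi_J$ in (3) are exactly the exterior polygons, and $\Pi_J^+=P_J$. For such a polygon $\Pi=\Pi_J$ with $|\Pi|\leq n+1$, let $f_\Pi\in\cP_n(S)$ be the class of $f_J$.

\subsection{Linear independence}\label{SecIndep}
Let $T=\{x,m,y\}$ be any triangle in $S$ whose side $e=(x,y)$ is an arc. Order the points between $y$ and $x$, on the side opposite to $m$, starting from $y$. A nonempty set $J$ of these points is \emph{admissible} if $P_J$ is a polygon. For an admissible point $z$, put
\[
\hy_z=(x,z)-(y,z)-(x,m)+(y,m)\in A .
\]
Up to sign, this is the element $\hy$ of the quadrilateral $P_{\{z\}}$.

Let $R$ be a subspace of the span of the boundary segments such that
\begin{equation}\label{EqR}
\hy\notin R\quad\text{for every quadrilateral in }S.
\end{equation}
This condition holds for $R=0$. Indeed, $\hy$ is the alternating sum of the sides, so two sides cancel only if they are consecutive and glued together. Their common corner is then the whole neighborhood of a puncture, which can happen at most once.

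\begin{lemma}\label{LemIndep}
For $n\geq2$ and any choice of the $f_J$, the tensors $G_e(\sigma f_J)$, with $J$ admissible and $|J|\leq n-1$, are linearly independent in $(A/R)^{\otimes(n-1)}$. In particular, the $\hy_z$ are linearly independent.
\end{lemma}
\begin{proof}
Since $e$ is a diagonal of $P_J$, the tensor $G_e(\sigma f_J)$ is the projection of $G_{(x,y)}(f_J)$. If $z$ is admissible and $z<\min J$, then $(x,z)$ crosses the side $(y,\min J)$ of $P_J$. Therefore
\begin{equation}\label{EqAbsent}
(x,z)\text{ is an arc, and it is not the projection of a chord of }P_J.
\end{equation}

Let $n=2$. By (\ref{EqR}), a nontrivial relation among the $\hy_z$ has at least two terms. Take the least $z$ which occurs. By (\ref{EqAbsent}), the arc $(x,z)$ is not a side of $T$ and does not occur in the other terms. So it must cancel with $(y,z)$. Then the triangle $\{x,y,z\}$ is self-folded, and $e$ bounds a punctured monogon on that side. This makes $z$ the only admissible point, a contradiction.

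Now let $n\geq3$, and consider a relation with coefficients $c_J$. Passing to classes in $\CoLie_{n-1}(A/R)$ and using Lemma \ref{LemKappa}(2) and (\ref{EqClassical}), we get
\[
\sum_{|J|\geq2}c_J\,\sigma\kappa_J=0 .
\]
Suppose that some coefficient here is nonzero, and let $z$ be the least point of any such $J$. Apply $G_d$ with $d=(x,z)$. By (\ref{EqAbsent}), only the terms with $\min J=z$ survive. For them, $\kappa_J$ is a choice of $f_{J\setminus z}$ of weight $n-1$ for the triangle $\{x,y,z\}$ and its side $d$. This contradicts the lemma in weight $n-1$. So only the terms with $|J|=1$ occur. They are nonzero multiples of the independent tensors $\hy_z^{\otimes(n-1)}$.
\end{proof}

\begin{proposition}\label{PropBasis}
Let $n\geq2$.
\begin{enumerate}
\item The elements $f_\Pi$ form a basis of $\cP_n(S)$. So do the symbols of $\QLi_n(\widehat\Pi)$.
\item The map $\sigma\colon\cP_n(S)\to\CoLie_n(A/R)$ is injective.
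\item The largest letter of a nonzero element $\sigma(\sum c_\Pi f_\Pi)$ is the largest chord of the polygons $\Pi$ with $c_\Pi\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $P$ be a polygon with at least four corners, with chords in $\cS(\Gamma,N)$, and with largest chord $e$. By Lemma \ref{LemSurgery} and (\ref{EqSpan}), $\CL_n(P)$ lies in the span of the $f_\Pi$ and of spaces $\CL_n(P')$, where all chords of $P'$ lie in $\cS(\Gamma,N)$ and are smaller than $e$. Since $\cS(\Gamma,N)$ is finite, the $f_\Pi$ span $\cP_n(S)$ by induction.

Given a nontrivial combination of the $f_\Pi$, let $e$ be the largest chord of the polygons $\Pi$ involved. The terms with a smaller largest chord do not contain $e$. So $G_e$ of the combination is nonzero modulo $R$, by Lemma \ref{LemIndep}. This proves independence, (2), and (3).

By Theorem \ref{ThmDisc}(2) and (\ref{EqSpan}), the symbol of $\QLi_n(\widehat\Pi)$ is a nonzero multiple of $f_\Pi$ modulo two kinds of terms. These are the $f_{\Pi'}$ with $\Pi'\subsetneq\Pi$ and the same largest chord, and terms with smaller largest chord. All of them lie in every set $\cS(\Gamma,N)$ containing the chords of $\Pi$. So the change of basis is triangular on each of these finite sets.
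\end{proof}

It remains to show that $\sigma$ maps onto $\CL_n(S)$. For the rest of \S\ref{SecSurface}, the surface $S$ is as in Theorem \ref{ThmMain}. We prove the following stronger statement by induction on $n\geq2$.

\medskip
\noindent$(\mathrm B_n)$\quad\emph{For all $\Gamma$ and $N$, every element of $\CL_n(S)$ with letters in $\cS(\Gamma,N)$ lies in the sum of the spaces $\sigma\CL_n(P)$ over polygons $P$ with chords in $\cS(\Gamma,N)$.}

\subsection{Sliding a corner along an arc}
Keep the notation $T$ and $e$ of \S\ref{SecIndep}. Fix a letter $\gamma$ and an integer $\ell\geq0$. Call a letter $d$ \emph{small} if $i(d,\gamma)\leq\ell$, and call a subset of a polygon small if all its chords are small. We always assume that $T$ is small.

For every admissible $J$, draw an arrow from $x\cup J$ to $y\cup J$, considering these sets up to translation. The arrow describes one corner sliding along $e$.

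\begin{lemma}\label{LemSlide}
Let $\mathcal J$ be a finite family of admissible sets. Suppose that every vertex incident to exactly one arrow of $\mathcal J$ is small. Then $\Pi_J$ is small for every $J\in\mathcal J$.
\end{lemma}
\begin{proof}
First, a vertex has at most one outgoing arrow. Suppose that $x\cup J$ is a translate of $x\cup J'$. Then $\min J=\min J'$ by (\ref{EqAbsent}). If $|J|=1$, we are done. Otherwise the two translates have overlapping interiors, so they coincide. By symmetry, a vertex also has at most one incoming arrow.

Follow one chord along a directed path, and ignore the steps at which it does not move. We obtain letters $d_0,d_1,\dots$ with $d_{s-1}=(x,z_s)$ and $d_s=(y,z_s)$. The chords $(y,z_s)$ and $(x,z_{s+1})$ are both lifts of $d_s$. They do not cross, so $z_s\leq z_{s+1}$. Equality would give a self-folded triangle, so $z_s<z_{s+1}$. It follows that $\mathcal J$ contains no cycle: going around it repeatedly would move some chord infinitely often, while only finitely many points $z$ are available.

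The quadrilateral $y,z_s,z_{s+1},x$ in the universal cover has lifts of $d_s$ as two opposite sides, and lifts of $d_{s-1}$ and $d_{s+1}$ as diagonals. A geodesic crossing one of these sides crosses a diagonal, and a geodesic crossing both sides crosses both diagonals. Hence
\[
2\,i(d_s,\gamma)\leq i(d_{s-1},\gamma)+i(d_{s+1},\gamma).
\]
So along a path, the intersection number of each chord is largest at an end. The arrows of $\mathcal J$ form disjoint paths with small ends. Thus $x\cup J$ and $y\cup J$ are small for all $J\in\mathcal J$. The only remaining chord of $\Pi_J$ is $e$, which is small.
\end{proof}

\begin{corollary}\label{CorOne}
If all letters of $\sum c_z\hy_z$ are small, then $(x,z)$ and $(y,z)$ are small whenever $c_z\neq0$.
\end{corollary}
\begin{proof}
The element $\sum c_z((x,z)-(y,z))$ also has small letters. A letter incident to exactly one arrow with $c_z\neq0$ occurs in it, so Lemma \ref{LemSlide} applies.
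\end{proof}

\subsection{Contracting an arc}
Cut $S$ along the sides of $T$ and discard $T$. In the resulting surface $S'$, the arc $e$ is a boundary segment. Let $S''$ be obtained from $S'$ by contracting $e$ to a point. This point is a puncture if the ends of $e$ coincide in $S'$. The letters $a=(x,m)$ and $b=(y,m)$ become boundary segments of $S''$. If one of them was a boundary segment of $S$, we keep it as a digon component.

The space $R=\langle a-b\rangle$ satisfies (\ref{EqR}) on $S''$. Indeed, a quadrilateral with $\hy\in R$ would have two sides glued around the puncture, and $a$ and $b$ as its other sides. Then a component of $S'$ would be bounded by $a$, $b$, and $e$ alone. Together with $T$ it would form a closed surface, which is impossible.

Contraction defines a linear map $\rho$ from the span of the letters compatible with $T$ to $A(S'')/R$, with $\rho(e)=0$. The letters $(x,z)$ and $(y,z)$ have the same image, so $\rho(\hy_z)=0$.

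\begin{proposition}\label{PropKernel}
Let $k\geq2$ and assume $(\mathrm B_k)$. Let $\kappa\in\CL_k(S)$ have letters compatible with $T$, and suppose that $\rho(\kappa)=0$. Then
\[
\kappa=\sum_Jc_J\,\sigma\kappa_J,
\]
where the sum is over admissible $J$ with $2\leq|J|\leq k$. In any such expression, if all letters of $\kappa$ are small, then $\Pi_J$ is small whenever $c_J\neq0$.
\end{proposition}
\begin{proof}
Apply $(\mathrm B_k)$ to a triangulation containing $T$, with bound zero for the sides of $T$. We see that $\kappa$ comes from polygons whose chords are compatible with $T$. Such a polygon with at least four corners cannot overlap $T$. So $\kappa=\sigma(\kappa')$ for some $\kappa'\in\cP_k(S')$.

Contraction induces a map $\cP_k(S')\to\cP_k(S'')$. It is given by $c$ on the polygons $\Pi_J$, which are those having $e$ as a side, and by the identity on all other polygons. Under $\sigma$ it corresponds to $\rho$. By Proposition \ref{PropBasis}(2) for $S''$, it kills $\kappa'$.

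Let $K\subseteq\cP_k(S')$ be the span of the $\kappa_J$. We claim that the kernel of contraction is $K$. A polygon in $S''$ can be viewed as a polygon in $S'$ whose corners on $e$ may move along $e$ without passing through each other. Pushing these corners to the ends of $e$ gives a lift to $S'$. Two lifts differ by a sequence of moves in which one corner travels from one end of $e$ to the other, that is, by arrows $x\cup J\to y\cup J$ and their inverses. For $f\in\CL_k(\Pi_J)$ we have $f-c(f)\in K$. Hence lifting gives a well-defined map $\cP_k(S'')\to\cP_k(S')/K$, whose composition with contraction is the quotient map. This proves the claim and the first statement.

Suppose now that the letters of $\kappa$ are small. Subtract the terms with small $\Pi_J$, and suppose that some terms remain. By $(\mathrm B_k)$ and the injectivity of $\sigma$, their sum is equal in $\cP_k(S)$ to a sum of elements of small polygons. Let $j$ be the largest size of a remaining $J$, and let $\mathcal J$ consist of the remaining sets of this size.

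For a finite set $V$ of marked points of the universal cover, send $f\in\CL_k(P)$ to the sum of the $V$-components of all translates of $f$. The sum is finite, because the deck group acts freely on marked points. This gives a well-defined linear map $\varphi_V$ on $\cP_k(S)$. If $V$ is not small, then $\varphi_V$ vanishes on small polygons.

Let $V$ be incident to exactly one arrow of $\mathcal J$. It has $j+1$ points and no chord projecting to $e$. So a translate of $V$ contained in a remaining $\Pi_J$ must be $x\cup J$ or $y\cup J$, with $J\in\mathcal J$. Exactly one term therefore contributes to $\varphi_V$, and its contribution is nonzero by Lemma \ref{LemKappa}(1). Thus $V$ is small. By Lemma \ref{LemSlide}, $\Pi_J$ is small for $J\in\mathcal J$, a contradiction.
\end{proof}

Let $Y$ be the span of the $\hy_z$. Denote by $H_k^Y$ the space of tensors in $H_k\cap(Y\otimes A^{\otimes(k-1)})$ whose letters are compatible with $T$. The map $\rho$ kills $H^Y_k$. The next result describes the elements of $H_k^Y$ which vanish modulo products.

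\begin{proposition}\label{PropProducts}
Let $k\geq2$, and assume $(\mathrm B_j)$ for $2\leq j<k$. If $G\in H_k^Y$ and $\overline G=0$, then $G$ is a linear combination of the tensors $\hy_z^{\otimes k}$.
\end{proposition}
\begin{proof}
Write
\[
G=\sum_z\hy_z\otimes B_z=\sum_d C_d\otimes d,\qquad B_z\in H_{k-1},\quad C_d\in H_{k-1}^Y .
\]
The letters of $B_z$ are compatible with $(x,z)$ and $(y,z)$. To see this, fix a word of $B_z$ and a letter $d$ in it. The element of $Y$ which precedes this word in $G$ has letters compatible with $d$, by adjacency. Now apply Corollary \ref{CorOne} with $\gamma=d$ and $\ell=0$.

If $k=2$, then $G$ is symmetric, so $B_z\in Y$. By Corollary \ref{CorOne}, if $\hy_{z'}$ occurs in $B_z$, then $(x,z')$ and $(y,z')$ are compatible with $(x,z)$ and $(y,z)$. This forces $z'=z$, as required.

Let $k\geq3$. The equation $\partial_d\overline G=0$ reads
\begin{equation}\label{EqBC}
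\sum_z\xi_d(\hy_z)\,\overline{B_z}=\overline{C_d}.
\end{equation}
The $\hy_z$ are independent, so each $\overline{B_z}$ is a combination of the $\overline{C_d}$. Hence $\rho(\overline{B_z})=0$. Apply Proposition \ref{PropKernel} with $\ell=0$, first for $\gamma=(x,z)$ and then for $\gamma=(y,z)$. It shows that $\overline{B_z}$ is a combination of elements $\sigma\kappa_J$ such that no chord of $\Pi_J$ crosses $(x,z)$ or $(y,z)$. This means that $\max J\leq z\leq\min J$, which is impossible for $|J|\geq2$. Thus $\overline{B_z}=0$.

By (\ref{EqBC}), $\overline{C_d}=0$. By induction on $k$, each $C_d$ is a combination of the $\hy_z^{\otimes(k-1)}$. So $B_z=\hy_z^{\otimes(k-2)}\otimes v_z$ for some $v_z\in A$. The class of this tensor vanishes only if $v_z$ is proportional to $\hy_z$, since otherwise it is a Lyndon word in a suitable basis.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}
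By Proposition \ref{PropBasis}, it suffices to prove $(\mathrm B_n)$. Assume $(\mathrm B_k)$ for $2\leq k<n$. Let $L\in\CL_n(S)$ be nonzero, with letters in $\cS=\cS(\Gamma,N)$, and let $e$ be its largest letter.

By Lemma \ref{LemDer}, $L^\natural$ is a sum of tensors $\eta\otimes(\text{word})$, where $\eta\in\CL_2(S)$ has letters $\preceq e$. By Proposition \ref{PropBasis}(3), each $\eta$ is a combination of elements $\sigma f_\Pi$ with largest chord $\preceq e$. In particular, $e$ is an arc outside $\Gamma$. Put $T=T(e)$ and $G=G_e(L)$. The coefficient of $e$ in each $\eta$ lies in $Y$. The letters of $G$ are compatible with $T$ by Lemma \ref{LemSurgery}(1). Hence $G\in H^Y_{n-1}$.

Let $\gamma_i$ be the first arc of $\Gamma$ crossing $e$. No letter of $L$ crosses an earlier arc, so we may assume that $N_j=0$ for $j<i$. Call an admissible set $J$ \emph{good} if the chords of $\Pi_J$ lie in $\cS$. By Lemma \ref{LemSurgery}(2), the chords of $P_J$ then lie in $\cS$ and are $\preceq e$. The same lemma shows that the sides of $T$ lie in $\cS$. So our statements about small letters apply with $(\gamma,\ell)=(\gamma_j,N_j)$ for every $j$. We will remove $e$ from $L$ by adding multiples of $\sigma f_J$ with $J$ good.

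If $n=2$, then $G=\sum c_z\hy_z$, and the points $z$ which occur are good by Corollary \ref{CorOne}.

Let $n\geq3$. Since $\rho(\overline G)=0$, Proposition \ref{PropKernel} gives $\overline G=\sum c_J\sigma\kappa_J$ with all $J$ good. Add $\sum c_J\sigma f_J$ to $L$. By Lemma \ref{LemKappa}(2), we now have $\overline G=0$. We still have $G\in H^Y_{n-1}$, because all letters of $L$ remain $\preceq e$. By Proposition \ref{PropProducts},
\[
G=\sum_zc_z\,\hy_z^{\otimes(n-1)}.
\]
If $c_z\neq0$, then $\hy_z$ is obtained from $G$ by applying linear functionals to all factors but one. So the letters of $\hy_z$ lie in $\cS$, and $z$ is good by Corollary \ref{CorOne}.

In both cases, by (\ref{EqClassical}), adding suitable multiples of the $\sigma f_{\{z\}}$ makes $G_e(L)$ vanish. The letters of the resulting symbol lie in $\cS$ and are smaller than $e$. Since $\cS$ is finite, repeating this step reduces $L$ to zero. This proves $(\mathrm B_n)$ and Theorem \ref{ThmMain}. \qed

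\section{A non-quadrangular cluster polylogarithm}\label{SecExotic}

\subsection{Symbols attached to $2$-cycles}
Consider any cluster algebra as in \S\ref{SecDef}. Attach to its exchange graph a square for every subalgebra of type $A_1\times A_1$ and a pentagon for every subalgebra of type $A_2$. We will associate an element of $\CL_4$ to every rational $2$-cycle of this complex. For $L\in\CoLie_4(A)$, define $\delta L\in\Lambda^2(\Lambda^2A)$ by $\delta L(X,X')=L([X,X'])$, where $X$ and $X'$ are quadratic Lie polynomials. The map $\delta$ kills symbols of classical polylogarithms.

We start with a version of the $A_2$-function of \cite{GPSV}. Take independent vectors $y_i$, for $i\in\Z/5$, with dual generators $\xi_i$. Put
\[
e_i=y_i\wedge y_{i+1},\qquad c_i=[\xi_i,\xi_{i+1}],\qquad m^i_{jk}=[\ad(\xi_i)^j\xi_{i-1},\ \ad(\xi_i)^k\xi_{i+1}].
\]
The elements $m^i_{20},m^i_{11},m^i_{02}$ form a basis of the Lie polynomials of their multidegree. The element $[\xi_i,[\xi_{i+1},c_i]]=[\xi_{i+1},[\xi_i,c_i]]$ spans its multidegree. Define a functional $F$ of weight four by
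\[
F([\xi_i,[\xi_{i+1},c_i]])=1,\qquad F(m^i_{11})=1,\qquad F(m^i_{20})=F(m^i_{02})=-1,
\]
and by $F=0$ in all other multidegrees. Let $\tau(y_{i-1},y_i,y_{i+1})$ be the part of $F$ in the multidegree of $m^i_{11}$. It is quadratic in the middle argument. It is linear and antisymmetric in the outer arguments, since exchanging them sends $m^i_{jk}$ to $-m^i_{kj}$.

\begin{lemma}\label{LemPentagon}
The tensor $F^\natural$ is integrable with respect to the span of the elements $e_i-e_{i-1}$, and $\delta F=-\sum_ie_{i-1}\wedge e_i$.
\end{lemma}
\begin{proof}
The orthogonal complement of this span is generated by the $[\xi_{i-1},\xi_{i+1}]$ and by $c=\sum c_i$. As in Lemma \ref{LemDer}, it suffices to show that $F$ kills the ideal they generate. For reasons of multidegree, only three kinds of elements need to be checked:
\begin{align*}
F(\ad(\xi_i)^2[\xi_{i-1},\xi_{i+1}])&=F(m^i_{20}+2m^i_{11}+m^i_{02})=0,\\
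F([\xi_{i+1},[\xi_i,c]])&=F(m^i_{20})+1+F(m^{i+1}_{11}+m^{i+1}_{02})=0,\\
F([\xi_i,[\xi_{i+1},c]])&=F(m^i_{20}+m^i_{11})+1+F(m^{i+1}_{02})=0.
\end{align*}
The formula for $\delta F$ follows from $[c_{i-1},c_i]=-m^i_{11}$ and $F([c_i,c_{i+2}])=0$.
\end{proof}

Let $P$ be an oriented pentagon of the complex, with consecutive clusters $\{x_i,x_{i+1}\}$. Let $y_i$ be the element $\pm\hy$ of the edge which exchanges $x_{i-1}$ for $x_{i+1}$, with the sign chosen so that $x_i$ has coefficient one. The mutation rule for $\hy$ \cite{FZ} shows that this sign does not depend on $i$, and that $1+y_i=y_{i-1}y_{i+1}$ in multiplicative notation. So $e_i-e_{i-1}$ is the element $w$ of that edge, up to a common sign. Substituting these $y_i$ into $F$ gives an element $F_P\in\CoLie_4(A)$.

For an oriented square $s$, put $W(s)=w_1\wedge w_2$, where $w_1$ and $w_2$ belong to two consecutive edges of its boundary.

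\begin{proposition}\label{PropCycle}
Let $Z=\sum n_PP+\sum n_ss$ be a $2$-cycle. Then $F(Z)=\sum n_PF_P$ lies in $\CL_4$, and $\delta F(Z)=2\sum n_sW(s)$.
\end{proposition}
\begin{proof}
Assign $\tau(a,\hy,a')$ to a mutation $a\to a'$. This defines a $1$-cochain, which we also denote by $\tau$. It vanishes on the boundary of a square, because opposite edges cancel. The difference $y_i-x_i$ involves only letters which lie in all clusters of $P$. So $F_P-\tau(\partial P)$ has only adjacent words. Since $\sum n_P\tau(\partial P)=\tau(\partial Z)=0$, the element $F(Z)$ has only adjacent words. By Lemmas \ref{LemPentagon} and \ref{LemDer}, it lies in $\CL_4$.

Next we use the canonical $2$-form; compare \cite{FG}. Complete the initial extended exchange matrix to a square skew-symmetric matrix $(b_{ij})$. Put $\omega=\sum_{i<j}b_{ij}\,x_i\wedge x_j$, where the $x_i$ now run over all letters of the seed. By the matrix mutation rule, a mutation subtracts $w$ from $\omega$. Along a closed path, only the terms with two frozen letters can change. The change lies in $\CL_2$, so its logarithmic $2$-form vanishes, and hence the change is zero. Thus we obtain an element $\omega_C$ for each cluster $C$.

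Consider the $1$-cochain $\beta(C\to C')=\omega_C\wedge\omega_{C'}$. For a square, $\beta(\partial s)=2W(s)$. On a pentagon, the $e_i$ agree with the $\omega_C$ up to a common sign and an additive constant, so $\delta F_P=-\beta(\partial P)$. The formula for $\delta F(Z)$ now follows from $\beta(\partial Z)=0$.
\end{proof}

\begin{corollary}\label{CorHexagon}
In weight four, quadrangular symbols lie in the span of the symbols of classical polylogarithms and the elements $F(Z)$, where $Z$ is the boundary of the associahedron of a subalgebra of type $A_3$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{ThmMain} to a disc. In weight four only quadrilaterals and hexagons occur, and the classical symbols have codimension at most one in $\CL_4(\mathfrak M_{0,6})$. For a hexagon, $\delta F(Z)$ is a sum over three squares. It is nonzero, because each long diagonal occurs in exactly one of the three terms. So $F(Z)$ and the classical symbols span $\CL_4(\mathfrak M_{0,6})$. Finally, $F(Z)$ is expressed through the $\hy$-variables, so it is compatible with pullback.
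\end{proof}

\subsection{A functional which kills quadrangular symbols}
Now let $S$ be a closed surface of genus at least one with punctures $q_1,q_2,q_3$, and take principal coefficients. We use the following facts from \cite[\S\S3, 4, 7, 9]{FST}.
\begin{itemize}
\item Clusters are tagged triangulations. The change $g_j$ of all tags at $q_j$ acts on the exchange graph and preserves the mutable parts of exchange matrices.
\item Ordinary ideal triangulations form a connected subgraph, whose fundamental group is generated by squares and pentagons in this subgraph.
\item A self-folded triangle around $q$ corresponds to two tagged arcs $r$ and $r^{\bowtie}$ which differ only in the tag at $q$. They are not joined in the quiver, and they are joined in the same way to every other mutable variable.
\end{itemize}

Let $r$ range over the tagged arcs from $q_2$ to $q_1$ which are plain at $q_1$, and put $r^{\bowtie}=g_1r$. Let $\alpha$ range over the tagged arcs from $q_2$ to $q_3$. Let $\varepsilon(\alpha)$ be the product of its two tags, counting plain as $+1$ and notched as $-1$. Define a functional $\theta$ on $\Lambda^2(\Lambda^2A)$ by
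\[
\theta(w_1\wedge w_2)=\sum_{r,\alpha}\varepsilon(\alpha)\bigl(w_1(r,\alpha)\,w_2(r^{\bowtie},\alpha)-w_1(r^{\bowtie},\alpha)\,w_2(r,\alpha)\bigr),
\]
where $w(r,\alpha)$ is the coefficient of $r\wedge\alpha$ in $w$. We also regard $\theta$ as a $2$-cochain, equal to $\theta(W(s))$ on a square $s$ and to zero on pentagons.

A once-punctured digon with corners $u$ and $v$ determines a square. Two opposite vertices $C_u$ and $C_v$ of this square contain the self-folded triangles based at $u$ and at $v$. They are joined by a path of two flips through plain arcs, which we call a \emph{digon move}, and by its image under the change of tags at the puncture. Let $s(u,v)$ be this square, oriented along the digon move from $C_u$ to $C_v$.

\begin{lemma}\label{LemTheta}
The cochain $\theta$ vanishes on all squares except those of digons around $q_1$. For such a digon,
\[
\theta(s(u,v))=2\varepsilon_2\varepsilon_3\bigl(\chi(v)-\chi(u)\bigr).
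\]
Here $\chi$ equals $1$ on corners at $q_2$ and $0$ on corners at $q_3$, and $\varepsilon_j$ is the tag at $q_j$. If both corners lie at the same puncture, the right side is understood to be zero.
\end{lemma}
\begin{proof}
An arc $r$ contributes only if both $r$ and $r^{\bowtie}$ occur in clusters of the square. They are compatible, so they then lie in one of these clusters, say $C$. Write $W(s)=w_1\wedge w_2$, where $w_1$ and $w_2$ belong to the mutations of $C$ at $a_1$ and $a_2$.

If neither $r$ nor $r^{\bowtie}$ is among $a_1,a_2$, then $w_1$ and $w_2$ are invariant under exchanging $r$ with $r^{\bowtie}$. So the contribution is zero. If exactly one of them is, say it equals $a_1$, then $a_2$ is joined to neither. So $w_2$ involves neither, and the contribution is again zero.

In the remaining case, $s=s(u,v)$ for a digon around $q_1$. By (\ref{EqW}), the contribution is $h=\sum_\alpha\varepsilon(\alpha)b_{\alpha r}^2$ if $a_1=r$, and $-h$ if $a_1=r^{\bowtie}$. The number $h$ is the same at $C_u$ and at $C_v$. The boundary of $s(u,v)$ leaves $C_u$ by mutating the notched arc, and leaves $C_v$ by mutating the plain one. So the total is $h(\chi(v)-\chi(u))$. If the corners lie at different punctures, the sides of the digon are two arcs from $q_2$ to $q_3$. They are distinct because $S$ is not a sphere. Hence $h=2\varepsilon_2\varepsilon_3$.
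\end{proof}

\begin{corollary}\label{CorVanish}
The functional $\theta\circ\delta$ vanishes on quadrangular symbols of weight four.
\end{corollary}
\begin{proof}
By Proposition \ref{PropCycle} and Corollary \ref{CorHexagon}, we must show that $\theta$ vanishes on the boundary of each associahedron of type $A_3$. We may assume that it contains the square of a digon around $q_1$. The third mutable variable then belongs to a side of this digon. So the subalgebra is that of a once-punctured triangle around $q_1$, with corners $u_1,u_2,u_3$ and fixed tags at these corners. Rotation of the triangle has order three, so it preserves the orientation of the associahedron. The three squares therefore appear as
\[
\pm\bigl(s(u_1,u_2)+s(u_2,u_3)+s(u_3,u_1)\bigr),
\]
and $\theta$ vanishes on this sum by Lemma \ref{LemTheta}.
\end{proof}

\subsection{Proof of Theorem \ref{ThmExotic}}
It remains to construct a $2$-cycle $Z$ with $\theta(Z)\neq0$. Let $U_j$ be the set of ideal triangulations with a self-folded triangle around $q_j$.

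We claim that any two elements of $U_j$ are connected by digon moves around $q_j$ and by flips which keep the self-folded triangle. Call an arc from $q_j$ to another puncture a \emph{radius}. Triangulations with the same self-folded triangle are connected by flips in its complement. Two distinct compatible radii have a neighborhood which is a once-punctured digon, so they are related by a digon move. Finally, the arcs of a triangulation form a connected graph, which stays connected after a flippable arc is removed. Hence two triangulations related by a flip share a radius. Since the flip graph is connected, any two radii are joined by a chain of radii in which neighbors are compatible. This proves the claim.

Choose $C_{jk}\in U_j\cap U_k$, by inserting two self-folded triangles into a triangulation whose only vertex is the third puncture. Use the claim to join $C_{12}$ to $C_{13}$ with $j=1$, then $C_{13}$ to $C_{23}$ with $j=3$, and then $C_{23}$ to $C_{12}$ with $j=2$. The resulting closed path consists of ideal triangulations. So it is the boundary of a chain $D$ of squares and pentagons made of ideal triangulations. No digon square is of this kind, and hence $\theta(D)=0$.

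Let $s_\mu$ be the square of a digon move $\mu$ in this path. Digon moves around $q_1$ occur only in the first part. There the base of the self-folded triangle around $q_1$ travels from $q_3$ to $q_2$. By Lemma \ref{LemTheta}, $\sum_\mu\theta(s_\mu)=2$.

Put $\mathfrak a=(1-g_1)(1-g_2)(1-g_3)$. A flip which keeps a self-folded triangle around $q_j$ is fixed by $g_j$, so $\mathfrak a$ kills it. For a digon move $\mu$ around $q_j$, we have $\partial s_\mu=\mu-g_j\mu$, so $\mathfrak a\mu=\frac12\partial(\mathfrak as_\mu)$. Therefore
\[
Z=\mathfrak a\Bigl(D-\frac12\sum_\mu s_\mu\Bigr)
\]
is a cycle. By Lemma \ref{LemTheta}, each $g_j$ changes the sign of $\theta$. Indeed, $g_1$ reverses the orientation of the digon squares around $q_1$, while $g_2$ and $g_3$ change $\varepsilon_2$ and $\varepsilon_3$. Hence $\theta(Z)=8\cdot(0-1)=-8$.

By Proposition \ref{PropCycle}, $F(Z)$ lies in $\CL_4$ and $\theta(\delta F(Z))=-16$. By Corollary \ref{CorVanish}, it is not a linear combination of quadrangular symbols. \qed

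\end{document}
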